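\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathfrak E}
\newcommand{\T}{\mathfrak T}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\restriction}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{uq}{Question}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\begin{document}

\title[Stable almost zero-dimensional spaces]{Stable almost zero-dimensional spaces and a characterization of Erd\H{o}s space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class of almost zero-dimensional $F_{\sigma\delta}$-spaces has a stable element, which settles a problem left open by Lipham. This space is a topological group, and we characterize it by the boundaries of its small open sets. The same is done for every higher additive and multiplicative Borel class. Our method also gives a characterization of the Erd\H{o}s space $\E$ which involves no stratification. We apply it to show that if an Erd\H{o}s space factor is a topological group and is not $\sigma$-complete, then it is homeomorphic to $\mathbb Q^\omega$ or to $\E$.
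\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are separable and metrizable. They are also non-empty, except that a subspace such as a boundary may be empty.

An intersection of clopen subsets of a space $X$ is called a \textbf{C-set}, and $X$ is \textbf{almost zero-dimensional} if each of its points has arbitrarily small C-set neighborhoods. This happens exactly when $X$ has a \textbf{witness topology}, that is, a coarser zero-dimensional separable metrizable topology $\T$ such that each point of $X$ has arbitrarily small $\T$-closed neighborhoods \cite[Remark 2.4]{erd}. The basic example of positive dimension is the \textbf{Erd\H{o}s space} \cite{dims}
$$\E=\{x\in\ell^2:x_n\in\mathbb Q\text{ for all }n<\omega\}.$$
If $X\times Y\simeq\E$ for some $Y$, then $X$ is an \textbf{Erd\H{o}s space factor}. A member $S$ of a class of spaces is \textbf{stable} for that class if $S\times Y\simeq S$ for all members $Y$. Up to homeomorphism, a class has at most one stable member.

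Borel classes of spaces are meant in the absolute sense. The $G_{\delta\sigma}$-spaces are the countable unions of complete subspaces, and are also called \textbf{$\sigma$-complete}. The model for this paper is a theorem of van Engelen.

\begin{up}[\cite{vee,tract}]\label{p:ve}
Up to homeomorphism, $\mathbb Q^\omega$ is the only zero-dimensional $F_{\sigma\delta}$-space which is first category and nowhere $\sigma$-complete. It is stable for the zero-dimensional $F_{\sigma\delta}$-spaces.
\end{up}

Dijkstra and van Mill obtained a partial counterpart for $\E$.

\begin{up}[{\cite[Theorem 9.2]{erd}}]\label{p:fac}
A space $X$ is an Erd\H{o}s space factor if and only if $X\times\E\simeq\E$, if and only if $X$ has an $F_{\sigma\delta}$ witness topology.
\end{up}

They asked whether these conditions hold for all almost zero-dimensional $F_{\sigma\delta}$-spaces \cite[Question 9.7]{erd}. Lipham \cite{lip} showed that they do not, so $\E$ is not stable for this class. The complete almost zero-dimensional spaces do have a stable element, namely the $\omega$-power $\E_{\mathrm c}^\omega$ of complete Erd\H{o}s space \cite{dij}. The following was left open.

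\begin{uq}[\cite{lip}]\label{q}
Is there a stable almost zero-dimensional $F_{\sigma\delta}$-space?
\end{uq}

We answer Question \ref{q} affirmatively by proving the almost zero-dimensional analogue of both parts of Proposition \ref{p:ve}. Two definitions are needed. Call $X$ \textbf{C-meager} if it is a countable union of nowhere dense C-sets. Given a collection $\mathcal K$ with $\varnothing\in\mathcal K$, say that $X$ is \textbf{cohesive modulo $\mathcal K$} if every point has a neighborhood $U$ such that no non-empty open subset of $U$ has its boundary (taken in $X$) in $\mathcal K$. For $\mathcal K=\{\varnothing\}$ this is the notion of a \textbf{cohesive} space from \cite{erd}.

We will show that there is exactly one almost zero-dimensional $F_{\sigma\delta}$-space $\mathfrak S$ which is C-meager and cohesive modulo the $\sigma$-complete sets. It is stable, and it is a topological group. The corresponding statement holds for each of the classes $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$ with $3\leq\alpha<\omega_1$ (Theorem \ref{t:stable}).

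Erd\H{o}s space is what one obtains when complexity is measured in witness topologies instead. It is the only C-meager Erd\H{o}s space factor which is cohesive modulo the sets that are $\sigma$-complete in some witness topology (Theorem \ref{t:erdos}). The characterization by Dijkstra and van Mill \cite[Theorem 8.13]{erd} requires a tree of subspaces which satisfy convergence and cohesion conditions, and their proof that certain homeomorphism groups of manifolds are homeomorphic to $\E$ depends on constructing such trees. Our characterization applies to all groups at once. A topological group is homeomorphic to $\E$ as soon as it is an Erd\H{o}s space factor which is neither zero-dimensional nor $\sigma$-complete (Theorem \ref{t:group}). This gives a criterion for homeomorphism groups of arbitrary compacta (Corollary \ref{c:homeo}). We also find that $X\times\mathbb Q^\omega\simeq\E$ for every cohesive Erd\H{o}s space factor $X$ (Corollary \ref{c:prod}), and that $\E$, unlike $\mathfrak S$, has a basis of open sets with $\sigma$-complete boundaries (Corollary \ref{c:rim}).

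Our plan follows the zero-dimensional work of Steel \cite{steel} and van Engelen \cite{tract}, in which a Wadge game produces embeddings and the covers of Knaster and Reichbach \cite{kr} assemble them into a homeomorphism. We carry it out with the Lelek functions of \cite{erd}. The main new ingredient is a game in which a winning strategy for one player yields an embedding, while a winning strategy for the other yields an open set with a simple boundary (Theorem \ref{t:wadge}). Standard facts from descriptive set theory can be found in \cite{kec}.

\section{Gauges}

A \textbf{gauge} is a pair $(K,\varphi)$ where $K$ is a zero-dimensional compact metric space and $\varphi:K\to[0,\infty]$ is lower semi-continuous (lsc). In any gauge, for $A\subset K$ we write
$$\tilde A=\{x\in A:\varphi(x)<\infty\}\quad\text{and}\quad \ell(A)=\inf\varphi[A].$$
The infimum is attained if $A$ is non-empty and compact. A set is \textbf{bounded} if $\varphi$ is bounded on it.

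The compact topology of $K$ is called \textbf{weak}. The \textbf{strong} topology on $\tilde K$ is generated by the weak topology and the function $\varphi$. Clopen subsets and diameters in a gauge refer to the weak topology unless we say otherwise. On the other hand, subspaces of $\tilde K$ carry the strong topology, and $\partial$ denotes the strong boundary. The sets $W\cap\{\varphi<r\}$ with $W$ clopen form a basis for $\tilde K$. Hence $\tilde K$ is almost zero-dimensional, with the weak topology as a witness. We record three elementary facts.

\begin{enumerate}[label=(G\arabic*)]
\item If $W_0\supset W_1\supset\ldots$ are clopen and $\bigcap_n W_n=\{x\}$, then the $W_n$ form a weak neighborhood basis at $x$ and $\ell(W_n)\to\varphi(x)$.
\item If a finite sum of real-valued lsc functions is continuous, then so is each term.
\item $\tilde K$ is complete, because the graph of $\varphi\res\tilde K$ is $G_\delta$ in $K\times\mathbb R$. Strongly open sets are weakly $F_\sigma$. So the two topologies have the same Borel sets, and bounded strongly closed sets are weakly $G_\delta$.
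\end{enumerate}

We call $(K,\varphi)$ a \textbf{Lelek gauge} if for each non-empty clopen $W\subset K$ we have $\ell(W)<\infty$ and $\varphi[\tilde W]$ is dense in $[\ell(W),\infty)$. This is an additive form of the Lelek functions in \cite{erd}. In a Lelek gauge neither topology has isolated points, and every non-empty clopen subset is again a Lelek gauge. An example is $(H,\nu)$, where
$$H=2^\omega\quad\text{and}\quad\nu(z)=\sum_{n<\omega}\frac{z(n)}{n+1}.$$

A weakly closed set $A\subset K$ is \textbf{thin} if $\tilde A$ is weakly dense in $A$ and strongly nowhere dense in $\tilde K$. Lelek gauges have the following property.

\begin{enumerate}[label=(G\arabic*),start=4]
\item Suppose $W$ is non-empty and clopen, $A$ is thin, and $J$ is an open interval which meets $[\ell(W),\infty)$. Then there are non-empty clopen sets $W'\subset W\setminus A$ of arbitrarily small diameter with $\ell(W')\in J$.
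\end{enumerate}
Indeed, the non-empty strongly open set $W\cap\varphi^{-1}[J]$ has a point outside of $A$, and by (G1) any small clopen neighborhood of that point will do.

\begin{up}[{\cite[Lemma 4.11]{erd}}]\label{p:lsc}
If $\T$ is a witness topology for $X$, then there is a $\T$-lsc function $\varphi_0:X\to[0,1]$ such that the topology of $X$ is generated by $\T$ and $\varphi_0$.
\end{up}

(In \cite{erd} this is stated for the upper semi-continuous function $1-\varphi_0$.) The next lemma is a variant of the representation of cohesive spaces in \cite[Chapter 5]{erd}.

\begin{ul}\label{l:rep}
Let $\T$ be a witness topology for $X$ and let $\mathcal U$ be an open cover of $X$. There is a gauge $(K,\varphi)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a dense subspace of $\tilde K$, and the weak topology induces $\T$ on $X$;
\item for each non-empty bounded $O\subset X$ there is a clopen $W\subset K$ such that $O\cap W$ is non-empty and lies in a member of $\mathcal U$;
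\item if no member of $\mathcal U$ contains a non-empty clopen subset of $X$, then $(K,\varphi)$ is a Lelek gauge.
\end{enumerate}
\end{ul}

\begin{proof}
Take $\varphi_0$ from Proposition \ref{p:lsc}. Choose $\T$-clopen sets $W_k$ and numbers $a_k<b_k$, for $k<\omega$, so that the sets $W_k\cap\{\varphi_0<a_k\}$ cover $X$ and each $B_k:=W_k\cap\{\varphi_0\leq b_k\}$ lies in a member of $\mathcal U$. Let $\theta_k:\mathbb R\to[0,1]$ be continuous and non-decreasing with $\theta_k(a_k)=0$ and $\theta_k(b_k)=1$. Let $f_k$ equal $\theta_k\circ\varphi_0$ on $W_k$ and $1$ elsewhere. Put
$$\varphi=\varphi_0+\sum_{n<\omega}\min\{f_0,\ldots,f_n\}.$$
The sum is locally finite on $X$, so $\varphi$ is real-valued and continuous. It is also $\T$-lsc. By (G2), $\T$ and $\varphi$ generate the topology of $X$.

Let $K$ be a zero-dimensional metric compactification of $(X,\T)$. Extend $\varphi$ by letting $\varphi(x)$ be the supremum of $\inf\varphi[W\cap X]$ over all clopen $W\ni x$. The extension is lsc and $\ell(W)=\inf\varphi[W\cap X]<\infty$ for all non-empty clopen $W$. Thus each non-empty basic set $W\cap\{\varphi<r\}$ meets $X$, and (a) holds.

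Outside of $B_0\cup\ldots\cup B_n$ we have $\varphi>n$ on $X$. So for $O$ as in (b) there is a least $n$ with $O\subset B_0\cup\ldots\cup B_n$. Some point of $O$ is not in the $\T$-closed set $\bigcup_{k<n}B_k$. If $W$ is a clopen neighborhood of this point which misses that set, then $O\cap W\subset B_n$.

Finally, suppose that $W$ is non-empty and clopen, $r>\ell(W)$, and $r\notin\varphi[W]$. Then $X\cap W\cap\{\varphi<r\}$ is a non-empty bounded clopen subset of $X$. By (b), some member of $\mathcal U$ contains a non-empty clopen subset of $X$. This proves (c).
\end{proof}

We will also use the classical argument of Erd\H{o}s \cite{dims}.

\begin{ul}\label{l:erdos}
In a Lelek gauge $(K,\varphi)$, every non-empty bounded strongly open set $O$ has $\partial O\neq\varnothing$. In particular, $\tilde K$ is not zero-dimensional.
\end{ul}

\begin{proof}
Let $W_{-1}=K$. Choose $x_n\in O\cap W_{n-1}$ with $\varphi(x_n)>\sup\varphi[O\cap W_{n-1}]-2^{-n}$, and then a clopen $W_n$ with $x_n\in W_n\subset W_{n-1}$, $\diam W_n\leq2^{-n}$ and $\ell(W_n)>\varphi(x_n)-2^{-n}$. By (G1), $(x_n)$ converges strongly to some $x\in\tilde K$. If $x\in O$, then there is $\delta>0$ such that $W_{n-1}\cap\{\varphi<\varphi(x)+2\delta\}\subset O$ for all large $n$. Since the gauge is Lelek, this gives $\varphi(x_n)>\varphi(x)+\delta-2^{-n}$ for all large $n$, a contradiction. So $x\in\partial O$.
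\end{proof}

\section{A Wadge lemma}

Let $(K,\varphi)$ and $(L,\psi)$ be Lelek gauges, and put $c=\ell(L)-\ell(K)$. An \textbf{$\eps$-embedding} is a weakly continuous injection $e:K\to L$ such that
$$\psi\circ e=\varphi+\tau$$
for some weakly continuous $\tau:K\to(c-\eps,c+\eps)$. Note that $e$ then restricts to an embedding of $\tilde K$ into $\tilde L$ for the strong topologies.

\begin{ut}\label{t:wadge}
Let $(K,\varphi)$ and $(L,\psi)$ be Lelek gauges, and let $X\subset\tilde K$ and $Y\subset\tilde L$ be Borel. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$ there is an $\eps$-embedding $e:K\to L$ with $e^{-1}[Y]=X$.
\item There are a non-empty bounded strongly open $O\subset\tilde L$ and a map $\sigma:\partial O\to\tilde K$, continuous for the weak topologies and also for the strong topologies, such that $$Y\cap\partial O=\sigma^{-1}[\tilde K\setminus X].$$
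\end{enumerate}
\end{ut}

\begin{proof}
Fix $\eps>0$, put $A_{-1}=K$ and $B_{-1}=L$, and consider the following game. In round $n<\omega$, Player I chooses a non-empty clopen $A_n\subset A_{n-1}$ and a rational $t_n\in(c,c+\eps/2)$, with $t_n\geq t_{n-1}$ if $n>0$. This move determines the number
$$\rho_n=\ell(A_n)+t_n.$$
Player II answers with a non-empty clopen $B_n\subset B_{n-1}$ such that
$$\diam B_n\leq2^{-n}\quad\text{and}\quad\rho_n-2^{-n}<\ell(B_n)<\rho_n.$$
We have $\ell(L)<\rho_0\leq\rho_1\leq\ldots$. Thus $\ell(B_{n-1})<\rho_n$, and by (G4) Player II always has a legal move. The sets $B_n$ shrink to a point $y\in L$ with $\psi(y)=\lim\rho_n$. Player I wins if $\bigcap_nA_n$ consists of a single point $x$, and exactly one of the statements $x\in X$ and $y\in Y$ is true. Whenever $\bigcap_nA_n=\{x\}$, (G1) gives
\begin{equation}\label{e:level}
\psi(y)=\varphi(x)+\lim t_n.
\end{equation}
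There are countably many possible moves and the payoff set is Borel, so the game is determined \cite{martin}. It suffices to show that a winning strategy for II gives an $\eps$-embedding as in (i), and that a winning strategy for I gives (ii).

\smallskip
\textit{Case 1: Player II has a winning strategy.} Identify $K$ with $2^\omega$, and write $[s]$ for the basic clopen set given by $s\in2^{<\omega}$. We define positions $\pi_s$ which follow the strategy, and non-degenerate closed intervals $J_s$. Let $\pi_\varnothing$ be the empty position and $J_\varnothing=[c,c+\eps/2]$.

Let $m\geq1$, and for $s\in2^m$ write $s^-=s\res(m-1)$. Choose rationals $q_s$ in the interior of $J_{s^-}$ so that the numbers $\ell([s])+q_s$, $s\in2^m$, are pairwise distinct. Let $J_s\subset J_{s^-}$ have left endpoint $q_s$ and length at most $2^{-m}$. Suppose that I continues from $\pi_{s^-}$ by repeating the move $([s],q_s)$ forever. The answers of II shrink to a point $y_s$ with $\psi(y_s)=\ell([s])+q_s$. The points $y_s$, $s\in 2^m$, are therefore distinct. So we can stop each of these runs after a finite positive number of new rounds, in such a way that the last answers $B_s$ of II are pairwise disjoint. Let $\pi_s$ be the position reached.

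For $x\in K$, the positions $\pi_{x\res m}$ combine into a run with $\bigcap_nA_n=\{x\}$. Let $e(x)$ be the point produced by II in this run, and let $\tau(x)=\lim q_{x\res m}$. On $[s]$, the map $e$ has values in $B_s$ and $\tau$ has values in $J_s$. Hence $e$ and $\tau$ are weakly continuous and $e$ is one-to-one. By \eqref{e:level}, $e$ is an $\eps$-embedding. Since II wins each run, $e^{-1}[Y]=X$.

\smallskip
\textit{Case 2: Player I has a winning strategy.} All positions and runs below follow this strategy. No run has $\rho_n\to\infty$, for otherwise $\psi(y)=\varphi(x)=\infty$ by \eqref{e:level}, and I loses. Consequently there are a position $\pi$ and a number $M$ such that $\rho_n\leq M$ throughout every run extending $\pi$; if not, successive extensions would produce a run with $\rho_n\to\infty$. Say that $\pi$ consists of the complete rounds $0,\ldots,k-1$, and let $B=B_{k-1}$.

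Fix finite clopen partitions $\mathcal Q_0,\mathcal Q_1,\ldots$ of $B$, each refining the previous one, where $\mathcal Q_j$ has mesh at most $2^{-j}$. Let $Q_j(y)$ be the member of $\mathcal Q_j$ containing $y$. For each $y\in\tilde B$ we try to continue $\pi$ so that II produces $y$. Put $j_{k-1}=0$. Suppose round $n\geq k$ has been reached and I has moved.
\begin{itemize}
\item If $\psi(y)\leq\rho_n-2^{-n}$, we stop and say that $y$ \textit{stalls} in round $n$.
\item Otherwise, let $j_n$ be the least $j\geq\max\{n,j_{n-1}\}$ with $\ell(Q_j(y))>\rho_n-2^{-n}$. If $\ell(Q_{j_n}(y))\geq\rho_n$, we stop and say that $y$ \textit{overshoots}. If $\ell(Q_{j_n}(y))<\rho_n$, then II makes the legal move $B_n=Q_{j_n}(y)$ and we go on to round $n+1$.
\end{itemize}
If $j_n$ is defined for $y$, then the procedure is the same, through round $n$, for all $y'\in\tilde L\cap Q_{j_n}(y)$. This is because $Q_j(y')=Q_j(y)$ and $\psi(y')\geq\ell(Q_j(y))$ for $j\leq j_n$. In particular, the overshooting points form a strongly open set.

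Let $O$ be the set of points which stall. Then $\psi\leq M$ on $O$. To see that $O\neq\varnothing$, take $y\in B$ with $\psi(y)<\rho_k$. This point cannot overshoot. Nor can its procedure go on forever, as that would give $\psi(y)=\lim\rho_n\geq\rho_k$. So $y\in O$.

Next we show that $O$ is strongly open. Suppose that $y$ stalls in round $n$. Then
$$B_{n-1}\cap\{\psi<\rho_n-2^{-n-1}\}$$
is a strong neighborhood of $y$. Each of its points $y'$ reaches round $n$ in the same position as $y$, and cannot overshoot in that round. If $y'$ does not stall in round $n$, then it stalls in round $n+1$ because $\rho_{n+1}\geq\rho_n$. Thus $y'\in O$.

It follows that a point $y\in\partial O$ neither stalls nor overshoots. So it determines a full run in which II produces $y$. Player I wins this run, and we let $\sigma(y)$ be the unique point of $\bigcap_nA_n$. Then $y\in Y$ if and only if $\sigma(y)\notin X$. The moves $A_n$ and $t_n$ are weakly locally constant functions of $y\in\partial O$. Hence $\sigma$ is weakly continuous by (G1), and $t(y):=\sup_nt_n$ is weakly lsc. By \eqref{e:level} we have $\psi=\varphi\circ\sigma+t$ on $\partial O$. Therefore $\sigma$ maps into $\tilde K$, and $\varphi\circ\sigma$ is strongly continuous by (G2). So $\sigma$ is continuous for the strong topologies as well.
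\end{proof}

\section{The homeomorphism theorem}

The following lemma provides Knaster--Reichbach covers which respect $\ell$. It is closely related to the homeomorphism extension theorem for Lelek functions in \cite[Chapter 6]{erd}.

\begin{ul}\label{l:kr}
Let $(K,\varphi)$ and $(L,\psi)$ be Lelek gauges and $\eps>0$. Let $A\subset K$ and $B\subset L$ be thin, with $\ell(A)<\ell(K)+\eps$ and $\ell(B)<\ell(L)+\eps$. Let $e:A\to B$ be a weak homeomorphism such that $\psi\circ e=\varphi+\tau$ on $A$, where $\tau:A\to\mathbb R$ is weakly continuous. Then there are partitions $\{U_i:i<\omega\}$ of $K\setminus A$ and $\{V_i:i<\omega\}$ of $L\setminus B$ into non-empty clopen sets of diameter less than $\eps$, and points $a_i\in A$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\diam(U_i\cup\{a_i\})\to0$ and $\diam(V_i\cup\{e(a_i)\})\to0$;
\item the numbers $|\ell(V_i)-\ell(U_i)-\tau(a_i)|$ are less than $2\eps$ and tend to $0$.
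\end{enumerate}
\end{ul}

\begin{proof}
A non-empty thin set is not clopen, so $K\setminus A$ is not compact. Partition it into clopen sets $R_0,R_1,\ldots$ of $K$ whose diameters are less than $\eps$ and tend to $0$. Do the same for $L\setminus B$. We choose $U_i$, $a_i$ and $V_i$ recursively.

Suppose $i$ is even. Let $U_i$ be the first non-empty set of the form $R_k\setminus\bigcup_{j<i}U_j$. For $a\in A$ put
$$\kappa_i(a)=\diam(U_i\cup\{a\})+\max\{0,\varphi(a)-\ell(U_i)\}.$$
Since $\ell(A)<\ell(K)+\eps$, there are points $a\in A$ with $\varphi(a)<\ell(U_i)+\eps$. Among these, choose $a_i$ so as to minimize $\kappa_i$ to within $2^{-i}$. Let $W$ be a clopen neighborhood of $e(a_i)$ which misses $\bigcup_{j<i}V_j$ and has diameter less than $2^{-i}\eps$. We have
$$r_i:=\max\{\varphi(a_i),\ell(U_i)\}+\tau(a_i)\geq\psi(e(a_i))\geq\ell(W).$$
By (G4) there is a non-empty clopen $V_i\subset W\setminus B$ with $|\ell(V_i)-r_i|<2^{-i}\eps$. Then
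$$|\ell(V_i)-\ell(U_i)-\tau(a_i)|<\max\{0,\varphi(a_i)-\ell(U_i)\}+2^{-i}\eps<2\eps.$$
When $i$ is odd we exchange the roles of $K$ and $L$, using $e^{-1}$ and $-\tau\circ e^{-1}$. The alternation ensures that the $U_i$ partition $K\setminus A$ and the $V_i$ partition $L\setminus B$.

By symmetry, it remains to prove that $\kappa_i(a_i)\to0$ along the even integers. The sets $U_i$ with $i$ even lie in distinct $R_k$'s. So every subsequence of them has a further subsequence which converges weakly to a point $a\in A$, and we may restrict our attention to the latter. Then $\liminf\ell(U_i)\geq\varphi(a)$. Let $0<\eta<\eps$. Put $a'=a$ if $\varphi(a)<\infty$. Otherwise use thinness to pick $a'\in\tilde A$ within distance $\eta$ of $a$. In both cases, for all large $i$ in the subsequence we have $\varphi(a')<\ell(U_i)+\eta$ and $\kappa_i(a')<3\eta$. Hence $\kappa_i(a_i)<3\eta+2^{-i}$.
\end{proof}

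\begin{ut}\label{t:homeo}
Let $(K,\varphi)$ and $(L,\psi)$ be Lelek gauges, and suppose that each of $X\subset\tilde K$ and $Y\subset\tilde L$ is covered by countably many thin sets. Suppose also that for all non-empty clopen $U\subset K$ and $V\subset L$ and all $\eps>0$, there are $\eps$-embeddings $e:U\to V$ and $f:V\to U$ with $e^{-1}[Y]=X\cap U$ and $f^{-1}[X]=Y\cap V$. Then $X\simeq Y$.
\end{ut}

\begin{proof}
Let $X\subset\bigcup_nX_n$ and $Y\subset\bigcup_nY_n$, where all $X_n$ and $Y_n$ are thin. Fix numbers $\eps_s>0$, $s\in\omega^{<\omega}$, with finite sum. We define non-empty clopen sets $U_s\subset K$ and $V_s\subset L$, starting from $U_\varnothing=K$ and $V_\varnothing=L$. Write $c_s=\ell(V_s)-\ell(U_s)$.

Suppose $U_s$ and $V_s$ are given and $s$ has length $2n$. Let $A_s$ consist of $X_n\cap U_s$ and one point at which $\varphi\res U_s$ attains its minimum. Then $A_s$ is thin and $\ell(A_s)=\ell(U_s)$. Take an $\eps_s$-embedding $e:U_s\to V_s$ with $e^{-1}[Y]=X\cap U_s$, and put $B_s=e[A_s]$ and $e_s=e\res A_s$. Since $e$ is an embedding for both topologies, $B_s$ is thin. Also $\ell(B_s)<\ell(U_s)+c_s+\eps_s=\ell(V_s)+\eps_s$. If $s$ has length $2n+1$, then proceed in the opposite direction, so that $Y_n\cap V_s\subset B_s$. Either way we have a weak homeomorphism $e_s:A_s\to B_s$ between thin sets and a weakly continuous $\tau_s:A_s\to\mathbb R$ with
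$$e_s[X\cap A_s]=Y\cap B_s,\qquad\psi\circ e_s=\varphi+\tau_s,\qquad|\tau_s-c_s|<\eps_s.$$
Lemma \ref{l:kr}, applied with $\eps_s$, yields partitions $\{U_{s^\frown i}:i<\omega\}$ of $U_s\setminus A_s$ and $\{V_{s^\frown i}:i<\omega\}$ of $V_s\setminus B_s$, and points $a_{s,i}\in A_s$. Note that $|c_{s^\frown i}-c_s|<3\eps_s$.

Define $h:K\to L$ and $\tau:K\to\mathbb R$ as follows. On $A_s$ let $h=e_s$ and $\tau=\tau_s$. If $x$ is in no $A_s$, then $\{x\}=\bigcap_nU_{\lambda\res n}$ for a unique $\lambda\in\omega^\omega$. In this case let $h(x)$ be the point of $\bigcap_nV_{\lambda\res n}$, and let $\tau(x)=\lim c_{\lambda\res n}$. Such an $x$ lies in no $X_n$, and $h(x)$ lies in no $Y_n$. Therefore $h$ is a bijection with $h[X]=Y$ and $h[U_s]=V_s$ for all $s$. By (G1) we have $\psi\circ h=\varphi+\tau$ everywhere. Moreover,
\begin{equation}\label{e:osc}
|\tau-c_s|\leq\eta_s:=3\sum_{t\succeq s}\eps_t\quad\text{on }U_s.
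\end{equation}
Here $\eta_{\lambda\res n}\to0$ as $n\to\infty$, and $\eta_{s^\frown i}\to0$ as $i\to\infty$.

We claim that $h$ and $\tau$ are weakly continuous. At points which lie in no $A_s$, this follows from $h[U_s]=V_s$ and \eqref{e:osc}. Let $a\in A_s$. Since $e_s$ and $\tau_s$ are continuous, it is enough to consider a sequence $x_k\to a$ with $x_k\in U_{s^\frown i_k}$. Then $i_k\to\infty$. By Lemma \ref{l:kr}(a), $a_{s,i_k}\to a$ and $h(x_k)\to e_s(a)$. By Lemma \ref{l:kr}(b), $c_{s^\frown i_k}\to\tau_s(a)$, and so $\tau(x_k)\to\tau(a)$ by \eqref{e:osc}. This proves the claim.

By compactness $h$ is a weak homeomorphism. Since $\psi\circ h=\varphi+\tau$, it restricts to a strong homeomorphism of $\tilde K$ onto $\tilde L$. Hence $X\simeq Y$.
\end{proof}

From now on $\Gamma$ is one of the classes $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$, where $3\leq\alpha<\omega_1$, and $\check\Gamma$ is the other one. Recall that a subset of a complete space is a $\Gamma$-subset if and only if it is an (absolute) $\Gamma$-space. The main case is $\Gamma=\mathbf\Pi^0_3=F_{\sigma\delta}$, in which the $\check\Gamma$-spaces are the $\sigma$-complete spaces.

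Adjoining countably many clopen subsets of $X$ and their complements to a witness topology produces another witness topology. By the Lindel\"of property each C-set is a countable intersection of clopen sets. So any countable family of C-sets can be made closed in this way.

\begin{uc}\label{c:unique}
Two almost zero-dimensional spaces are homeomorphic if both satisfy \textup{(A)}, or if both satisfy \textup{(B)}.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $X$ is a C-meager $\Gamma$-space which is cohesive modulo $\check\Gamma$.
\item $X$ has a witness topology $\T$ such that $(X,\T)$ is a $\Gamma$-space, $X$ is a countable union of $\T$-closed sets which are nowhere dense in $X$, and $X$ is cohesive modulo the sets which are $\check\Gamma$-spaces in the topology $\T$.
\end{enumerate}
\end{uc}

\begin{proof}
Let $X$ and $Y$ be the two spaces. In case (A), choose a witness topology $\T$ for which $X$ is a countable union of $\T$-closed sets that are nowhere dense in $X$. In either case, call a subset of $X$ \textit{simple} if it belongs to the collection modulo which $X$ is assumed to be cohesive.

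Apply Lemma \ref{l:rep} to $\T$ and to a cover by open sets $U$ as in the definition of cohesion. We get a Lelek gauge $(K,\varphi)$ with $X$ dense in $\tilde K$. If an open $O\subset X$ has simple boundary, then so does $O\cap W$ for each clopen $W\subset K$. Thus Lemma \ref{l:rep}(b) shows that no non-empty bounded open subset of $X$ has simple boundary. If $N$ is $\T$-closed and nowhere dense in $X$, then its weak closure in $K$ meets $X$ in $N$, and is therefore thin. So $X$ is covered by countably many thin sets. Place $Y$ in a Lelek gauge $(L,\psi)$ in the same manner.

Let $U\subset K$ and $V\subset L$ be non-empty and clopen, and apply Theorem \ref{t:wadge} to $X\cap U\subset\tilde U$ and $Y\cap V\subset\tilde V$. Suppose that (ii) holds. Since $Y$ is dense in $\tilde L$, the set $O\cap Y$ is non-empty, bounded and open in $Y$, and its boundary in $Y$ is
$$Y\cap\partial O=\sigma^{-1}[\tilde U\setminus X]=\sigma^{-1}[U\setminus X].$$
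By (G3), $\partial O$ is complete in both topologies. So this boundary is simple, by the strong continuity of $\sigma$ in case (A) and by its weak continuity in case (B). This is a contradiction, and hence (i) holds. The same is true with $X$ and $Y$ exchanged. Now apply Theorem \ref{t:homeo}.
\end{proof}

\section{Stable spaces}

We now construct a space satisfying (A). Three observations will be used.

\begin{enumerate}[label=(O\arabic*)]
\item A space $X$ which is a countable union of closed $\Gamma$-subspaces $X_n$ is a $\Gamma$-space. This is clear for $\mathbf\Sigma^0_\alpha$. For $\mathbf\Pi^0_\alpha$, note that the complement of $X$ in a completion $Z$ is the union of the $G_\delta$-set $Z\setminus\bigcup_n\overline{X_n}$ and the sets $\overline{X_n}\setminus X_n$.
\item If $X$ is cohesive modulo $\check\Gamma$, then so is $X\times Y$ for every $Y$. Indeed, if $O\subset X\times Y$ is open, then the boundary of $O\cap(X\times\{y\})$ in $X\times\{y\}$ is a closed subset of the boundary of $O$.
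\item A topological group which is not cohesive modulo a topologically invariant class $\mathcal K$ has a basis of open sets with boundaries in $\mathcal K$. Indeed, if $g\in O\subset U$ then $1\in Og^{-1}\subset UU^{-1}$.
\end{enumerate}

\begin{ul}\label{l:exist}
There is an almost zero-dimensional topological group which is a $\Gamma$-space and is cohesive modulo $\check\Gamma$.
\end{ul}

\begin{proof}
Let $K=2^\omega$ and $\varphi(x)=\sum_nx(2n)/(n+1)$. Define $\theta:\tilde K\to2^\omega$ by $\theta(x)(n)=x(2n+1)$. Each fiber of $\theta$ is homeomorphic to $\tilde H$. Let $\Omega$ be a $\Gamma$-subset of $2^\omega\times\tilde K$ whose sections $\Omega_c$, $c\in2^\omega$, include all $\Gamma$-subsets of $\tilde K$ \cite[Theorem 22.3]{kec}. Then
$$D=\{x\in\tilde K:x\in\Omega_{\theta(x)}\}$$
is a $\Gamma$-space.

We claim that $D$ has no basis of open sets with $\check\Gamma$ boundaries. Otherwise it has a countable one. Let $B\subset D$ be the union of the boundaries of its members. Then $D\setminus B$ has a basis of clopen sets, and $B$ is a $\check\Gamma$-space by (O1). So $\tilde K\setminus B=\Omega_c$ for some $c$. For $x\in\theta^{-1}(c)$ we have $x\in D$ if and only if $x\notin B$. Since $B\subset D$, this forces $\theta^{-1}(c)\subset D\setminus B$. Hence $\tilde H$ is zero-dimensional, contrary to Lemma \ref{l:erdos}.

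By the claim and (O3), it suffices to embed $D$ as a closed subspace of an almost zero-dimensional group which is a $\Gamma$-space. We use the familiar fact that the branches of the binary tree are linearly independent over $\mathbb Z_2$.

Let $L$ be the compact group of all subsets of $2^{<\omega}$, where $+$ is symmetric difference. For $s\in 2^{<\omega}$ put $w(s)=s(2n)/(n+1)$ if $s$ has length $2n+1$, and $w(s)=0$ if $s$ has even length. Let $\psi(z)=\sum_{s\in z}w(s)$. Then $(L,\psi)$ is a gauge. If $z_i\to z$ weakly in $\tilde L$, then $\psi(z_i\cap z)\to\psi(z)$. Since
$$\psi(z_i+z)=\psi(z_i)+\psi(z)-2\psi(z_i\cap z),$$
the convergence is strong if and only if $\psi(z_i+z)\to0$. As $\psi$ is subadditive, $\tilde L$ is a topological group. For $x\in K$ let $b(x)=\{x\res k:k<\omega\}$, so that $\psi(b(x))=\varphi(x)$. Let $G$ be the subgroup of $\tilde L$ generated by $b[D]$. It is almost zero-dimensional.

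Let $s_1,\ldots,s_m\in2^{<\omega}$ be distinct and of equal length. The map
$$\beta:[s_1]\times\ldots\times[s_m]\to L,\qquad\beta(x_1,\ldots,x_m)=b(x_1)+\ldots+b(x_m),$$
is a weak embedding, and $\psi\circ\beta$ equals $\varphi(x_1)+\ldots+\varphi(x_m)$ plus a constant. By (G2), $\beta$ maps the product of the spaces $\tilde K\cap[s_i]$ homeomorphically onto a closed subspace $R$ of $\tilde L$. By linear independence, $G\cap R$ is the image of the product of the spaces $D\cap[s_i]$. So $G\cap R$ is a closed $\Gamma$-subspace of $G$. The countably many sets $R$ cover $G\setminus\{\varnothing\}$, and hence $G$ is a $\Gamma$-space by (O1). Taking $m=1$ and $s_1=\varnothing$ shows that $b[D]$ is a closed copy of $D$ in $G$.
\end{proof}

\begin{ut}\label{t:stable}
Let $\Gamma$ be $\mathbf\Sigma^0_\alpha$ or $\mathbf\Pi^0_\alpha$, where $3\leq\alpha<\omega_1$. Up to homeomorphism there is exactly one almost zero-dimensional $\Gamma$-space $\mathfrak S_\Gamma$ which is C-meager and cohesive modulo $\check\Gamma$. It is a topological group, and it is stable for the class of almost zero-dimensional $\Gamma$-spaces.
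\end{ut}

\begin{proof}
Let $\mathfrak S_\Gamma=G\times\mathbb Q$, where $G$ is the group from Lemma \ref{l:exist}. This is an almost zero-dimensional $\Gamma$-space and a topological group. It is the union of the nowhere dense C-sets $G\times\{q\}$, and it is cohesive modulo $\check\Gamma$ by (O2). Uniqueness follows from Corollary \ref{c:unique}.

If $Y$ is any almost zero-dimensional $\Gamma$-space, then $\mathfrak S_\Gamma\times Y$ is again a C-meager almost zero-dimensional $\Gamma$-space. It is cohesive modulo $\check\Gamma$ by (O2). Therefore $\mathfrak S_\Gamma\times Y\simeq\mathfrak S_\Gamma$.
\end{proof}

The space $\mathfrak S:=\mathfrak S_{F_{\sigma\delta}}$ answers Question \ref{q}.

\begin{ur}
The classes below the third level were already understood. Almost zero-dimensional $\sigma$-compact spaces are zero-dimensional, so the stable compact and $\sigma$-compact spaces are $2^\omega$ and $\mathbb Q\times2^\omega$. The stable complete space is $\E_{\mathrm c}^\omega$ \cite{dij}. Thus Theorem \ref{t:stable} completes the list of stable almost zero-dimensional spaces for the additive and multiplicative absolute Borel classes.
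\end{ur}

\section{The characterization of $\E$}

Call a subset of an almost zero-dimensional space $X$ \textbf{coarsely $\sigma$-complete} if it is $\sigma$-complete in some witness topology of $X$. We need a way to show that a boundary is not of this kind. Let
$$P=\{p\in2^{\omega\times\omega}:\text{for each }i\text{ there are only finitely many }j\text{ with }p(i,j)=1\}.$$
This is a copy of $\mathbb Q^\omega$, and it is not $G_{\delta\sigma}$ in $2^{\omega\times\omega}$.

\begin{up}[{\cite{lsr}, see \cite[Theorem 28.19]{kec}}]\label{p:lsr}
Every Borel space which is not $\sigma$-complete contains a closed copy of $P$.
\end{up}

The next lemma is a parametrized version of Lemma \ref{l:erdos}.

\begin{ul}\label{l:hard}
Let $O$ be an open subset of an almost zero-dimensional space $X$. Suppose there is a continuous map $m:\tilde H\times P\to X$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
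\item the projection of $m^{-1}[O]$ to $\tilde H$ is non-empty and bounded;
\item whenever $(z_n)$ converges in $\tilde H$ and $(m(z_n,p_n))$ converges in $X$, the sequence $(p_n)$ converges in $P$.
\end{enumerate}
Then the boundary $F$ of $O$ in $X$ is not coarsely $\sigma$-complete.
\end{ul}

\begin{proof}
Let $\T$ be any witness topology for $X$, and let $(L,\psi)$ be a gauge as in Lemma \ref{l:rep}(a). We will construct a weakly continuous map $y:2^{\omega\times\omega}\to L$ with $y^{-1}[F]=P$. Then $F$ is not $G_{\delta\sigma}$ in $L$, so it is not $\sigma$-complete in $\T$.

Enumerate $\omega\times\omega$ without repetitions as $(i_n,j_n)$, $n\geq1$. Fix $(z_0,p_0)\in m^{-1}[O]$ and put $W_0=H$ and $B_0=L$. Given $u\in2^{\omega\times\omega}$, we define $z_n\in\tilde H$, $p_n\in P$, and clopen sets $W_n\subset H$ and $B_n\subset L$ such that
$$z_n\in W_n\quad\text{and}\quad y_n:=m(z_n,p_n)\in O\cap B_n.$$
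The choices at step $n\geq1$ are made to depend only on $u(i_1,j_1),\ldots,u(i_n,j_n)$.

If $u(i_n,j_n)=0$, let $p_n=p_{n-1}$. Otherwise obtain $p_n$ from $p_{n-1}$ by changing the entry at $(i_n,j)$ from $0$ to $1$, where $j$ is so large that $m(z_{n-1},p_n)\in O\cap B_{n-1}$. In both cases
$$Z_n=\{z\in\tilde H\cap W_{n-1}:m(z,p_n)\in B_{n-1}\}$$
is strongly clopen and contains $z_{n-1}$. Among the points $z\in Z_n$ with $m(z,p_n)\in O$, choose $z_n$ so as to maximize $\nu$ to within $2^{-n}$. This is possible by (a). Then choose clopen sets $W_n\subset W_{n-1}$ and $B_n\subset B_{n-1}$ of diameter at most $2^{-n}$, containing $z_n$ and $y_n$ respectively, with
$$\ell(W_n)>\nu(z_n)-2^{-n}\quad\text{and}\quad\ell(B_n)>\psi(y_n)-2^{-n}.$$

Let $y(u)$ be the point of $\bigcap_nB_n$. The map $y$ is weakly continuous. By (G1), $\psi(y_n)\to\psi(y(u))$, and $(z_n)$ converges strongly to some $z\in\tilde H$. The sequence $(p_n)$ increases to some $p\in2^{\omega\times\omega}$. In each row, the number of $1$'s added to $p_0$ equals the number of $1$'s in that row of $u$. So $p\in P$ if and only if $u\in P$.

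If $y(u)\in F$, then $y_n\to y(u)$ in $X$. Hence $p\in P$ by (b), and $u\in P$.

Conversely, suppose $u\in P$. Then $y_n\to m(z,p)$ in $X$, so $y(u)=m(z,p)$ is in the closure of $O$. Assume that $m(z,p)\in O$. By continuity there is $\delta>0$ such that for all large $n$ we have $m(z',p_n)\in O$ whenever $z'\in W_{n-1}$ and $\nu(z')\leq\nu(z)+\delta$. For large $n$ the bounded strongly open set $Z_n\cap\{\nu<\nu(z)+\delta\}$ contains $z_{n-1}$. By Lemma \ref{l:erdos} it has a boundary point $z'$. Then $z'\in Z_n$ and $\nu(z')=\nu(z)+\delta$, so $m(z',p_n)\in O$. The choice of $z_n$ now gives $\nu(z_n)\geq\nu(z)+\delta-2^{-n}$ for all large $n$, which contradicts $\nu(z_n)\to\nu(z)$. Therefore $y(u)\in F$.
\end{proof}

Write $\mathbf 0$ for the zero element of $H$ or of $P$.

\begin{ul}\label{l:copy}
Let $X$ be a cohesive almost zero-dimensional Borel space. Each point of $X$ has an open neighborhood $U$ with the following property. For every non-empty open $O\subset X$ there is a continuous $e:\tilde H\to X$ such that $e(\mathbf 0)\in O$ and $e^{-1}[U]$ is bounded.
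\end{ul}

\begin{proof}
By Lemma \ref{l:rep} there is a Lelek gauge $(L,\psi)$ such that $X$ is dense in $\tilde L$ and has no non-empty bounded clopen subset. Let $U$ be any bounded open neighborhood of the given point. Choose a clopen $V\subset L$ and a number $r>\ell(V)$ with $X\cap V\cap\{\psi<r\}\subset O$. Apply Theorem \ref{t:wadge} to the gauges $H$ and $V$ and the sets $\tilde H$ and $X\cap V$. Alternative (ii) would give a non-empty bounded strongly open set whose boundary misses $X$, which is impossible. So there is an $\eps$-embedding $e:H\to V$ with $e[\tilde H]\subset X$, where $\eps=r-\ell(V)$. Then $\psi(e(\mathbf 0))<r$, and $\psi\circ e-\nu$ is bounded on $\tilde H$.
\end{proof}

We also need a theorem of Lipham.

\begin{up}[{\cite[Theorem 8]{lip}}]\label{p:lip}
In a first category Erd\H{o}s space factor, some non-empty open set is contained in a countable union of nowhere dense C-sets.
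\end{up}

\begin{ul}\label{l:group}
Let $G$ be a topological group which is an Erd\H{o}s space factor and is not $\sigma$-complete. Then $G$ is C-meager. If $G$ is not zero-dimensional, then it is cohesive modulo the coarsely $\sigma$-complete sets.
\end{ul}

\begin{proof}
$G$ embeds into $\E$ as a closed set, so it is an $F_{\sigma\delta}$-space. It is a dense proper Borel subgroup of its two-sided completion, which is a Polish group. By Pettis' theorem \cite[Theorem 9.9]{kec}, $G$ is first category. Countably many translates of the open set in Proposition \ref{p:lip} cover $G$, so $G$ is C-meager.

Suppose $G$ is not zero-dimensional. Then it is cohesive by (O3). Apply Lemma \ref{l:copy} with $O=U$ and translate by $e(\mathbf 0)^{-1}$. We obtain a continuous $e:\tilde H\to G$ and a symmetric open neighborhood $N$ of $1$ such that $e(\mathbf 0)=1$ and $e^{-1}[N^3]$ is bounded. By Proposition \ref{p:lsr} and a translation, there is a closed embedding $f:P\to G$ with $f(\mathbf 0)=1$. The elements of $P$ whose first $k$ rows vanish form a closed copy of $P$, and these copies converge to $\mathbf 0$. So we may assume $f[P]\subset N$.

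Let $g\in G$ and let $O\subset Ng$ be non-empty and open. Fix $a\in O$ and define
$$m(z,p)=f(p)e(z)a.$$
Then $m(\mathbf 0,\mathbf 0)\in O$. If $m(z,p)\in O$, then $e(z)\in f(p)^{-1}Oa^{-1}\subset N^3$. So condition (a) of Lemma \ref{l:hard} holds. If $(z_n)$ and $(m(z_n,p_n))$ converge, then so does $f(p_n)=m(z_n,p_n)a^{-1}e(z_n)^{-1}$. Since $f$ is a closed embedding, (b) holds too. Hence the boundary of $O$ is not coarsely $\sigma$-complete.
\end{proof}

\begin{ut}\label{t:erdos}
For any space $X$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X\simeq\E$.
\item $X$ is a C-meager Erd\H{o}s space factor which is cohesive modulo the coarsely $\sigma$-complete sets.
\item $X$ has an $F_{\sigma\delta}$ witness topology $\T$ such that $X$ is a countable union of $\T$-closed sets which are nowhere dense in $X$, and $X$ is cohesive modulo the sets which are $\sigma$-complete in $\T$.
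\end{enumerate}
\end{ut}

\begin{proof}
(a)$\Rightarrow$(b). The group $\E$ is not zero-dimensional \cite{dims}. It is not $\sigma$-complete, because $\{x\in\E:|x_n|\leq2^{-n}\text{ for all }n\}$ is a closed copy of $\mathbb Q^\omega$. Apply Lemma \ref{l:group}.

(b)$\Rightarrow$(c). By Proposition \ref{p:fac}, $X$ has an $F_{\sigma\delta}$ witness topology $\T_0$. Adjoin clopen sets $C_n$, $n<\omega$, and their complements to get a witness topology $\T$ in which the given nowhere dense C-sets are closed. Open subsets of $X$ are $F_\sigma$ in $\T_0$, so $C_n$ and $X\setminus C_n$ are $G_\delta$ in $\T_0$. Hence the graph of the map $x\mapsto(\chi_{C_n}(x))_{n<\omega}$ is $G_\delta$ in $(X,\T_0)\times2^\omega$. This graph is homeomorphic to $(X,\T)$. So $\T$ is an $F_{\sigma\delta}$ topology, and it satisfies (c).

(c)$\Rightarrow$(a). Condition (c) is condition (B) of Corollary \ref{c:unique} for $\Gamma=F_{\sigma\delta}$, and we have just shown that $\E$ satisfies it.
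\end{proof}

\section{Groups and products}

\begin{ut}\label{t:group}
Let $G$ be a topological group which is an Erd\H{o}s space factor and is not $\sigma$-complete. Then $G\simeq\mathbb Q^\omega$ if $G$ is zero-dimensional, and $G\simeq\E$ otherwise.
\end{ut}

\begin{proof}
By Lemma \ref{l:group}, $G$ is a first category $F_{\sigma\delta}$-space. It is nowhere $\sigma$-complete, because countably many translates of any non-empty open set cover $G$. The zero-dimensional case therefore follows from Proposition \ref{p:ve}. The other case follows from Lemma \ref{l:group} and Theorem \ref{t:erdos}.
\end{proof}

For a compact metric space $(M,d)$ and a countable dense $D\subset M$, let $\mathcal H(M,D)$ be the group of homeomorphisms $h$ of $M$ with $h[D]=D$, in the topology of uniform convergence. Dijkstra and van Mill \cite{erd} proved that $\mathcal H(M,D)\simeq\E$ when $M$ is a manifold of dimension at least $2$, a Hilbert cube manifold, or a Menger manifold. For arbitrary $M$, the two obvious necessary conditions are sufficient.

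\begin{uc}\label{c:homeo}
$\mathcal H(M,D)\simeq\E$ if and only if $\mathcal H(M,D)$ is neither zero-dimensional nor $\sigma$-complete.
\end{uc}

\begin{proof}
By Theorem \ref{t:group} and Proposition \ref{p:fac}, it is enough to find an $F_{\sigma\delta}$ witness topology. As in \cite{erd}, use the topology induced by the injection $h\mapsto h\res D$ into the zero-dimensional $F_{\sigma\delta}$-space $D^D$. It is a witness because closed balls of the supremum metric are closed in it. The range of the injection consists of the surjections $f:D\to D$ with the following property. For every $k\geq 1$ there is $l\geq 1$ such that for all $x,y\in D$,
$$d(x,y)<\tfrac1l\Rightarrow d(f(x),f(y))\leq\tfrac1k\quad\text{and}\quad d(x,y)>\tfrac1k\Rightarrow d(f(x),f(y))\geq\tfrac1l.$$
Both this property and surjectivity define $F_{\sigma\delta}$-subsets of $D^D$.
\end{proof}

The next result extends the formula $\E_{\mathrm c}\times\mathbb Q^\omega\simeq\E$ of \cite[Proposition 9.1]{erd}.

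\begin{uc}\label{c:prod}
Let $X$ and $Y$ be Erd\H{o}s space factors, at least one of which is C-meager. If $X$ is cohesive and $Y$ is nowhere $\sigma$-complete, then $X\times Y\simeq\E$. In particular, $X\times\mathbb Q^\omega\simeq\E$ for every cohesive Erd\H{o}s space factor $X$.
\end{uc}

\begin{proof}
$X\times Y$ is C-meager, and it is an Erd\H{o}s space factor by Proposition \ref{p:fac}. Let $U\subset X$ be as in Lemma \ref{l:copy}, and let $O\subset U\times Y$ be non-empty and open. Choose a non-empty open box $O_1\times O_2\subset O$. There is a continuous $e:\tilde H\to X$ with $e(\mathbf 0)\in O_1$ and $e^{-1}[U]$ bounded. Proposition \ref{p:lsr}, applied to a closed neighborhood inside $O_2$, gives a closed embedding $f:P\to Y$ with range in $O_2$. By Lemma \ref{l:hard} with $m=e\times f$, the boundary of $O$ is not coarsely $\sigma$-complete. Now apply Theorem \ref{t:erdos}.
\end{proof}

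Finally, we can identify the property which separates $\E$ from the stable space.

\begin{uc}\label{c:rim}
Every Erd\H{o}s space factor has a basis of open sets with $\sigma$-complete boundaries.
\end{uc}

\begin{proof}
$\E$ is a C-meager almost zero-dimensional $F_{\sigma\delta}$-space, and it is not stable \cite{lip}. By Theorem \ref{t:stable} it is not cohesive modulo the $\sigma$-complete sets. By (O3) it has a basis as claimed, and this property passes to closed subspaces.
\end{proof}

\begin{ur}
Corollary \ref{c:rim} shows that the word ``coarsely'' cannot be deleted from Theorem \ref{t:erdos}(b). It also shows that the group $\mathfrak S$ is not an Erd\H{o}s space factor, although $\mathfrak S$ is an almost zero-dimensional $F_{\sigma\delta}$-space which is not $\sigma$-complete. So Theorem \ref{t:group} does not extend to all almost zero-dimensional $F_{\sigma\delta}$-groups.
\end{ur}

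\begin{thebibliography}{99}

\bibitem{dij} J. J. Dijkstra, Characterizing stable complete Erd\H{o}s space, Israel J. Math. 186 (2011), 477--507.

\bibitem{erd} J. J. Dijkstra and J. van Mill, Erd\H{o}s space and homeomorphism groups of manifolds, Mem. Amer. Math. Soc. 208 (2010), no. 979.

\bibitem{vee} F. van Engelen, Countable products of zero-dimensional absolute $F_{\sigma\delta}$ spaces, Indag. Math. 46 (1984), 391--399.

\bibitem{tract} F. van Engelen, Homogeneous zero-dimensional absolute Borel sets, CWI Tract 27, Amsterdam, 1986.

\bibitem{dims} P. Erd\H{o}s, The dimension of the rational points in Hilbert space, Ann. of Math. 41 (1940), 734--736.

\bibitem{kec} A. S. Kechris, Classical Descriptive Set Theory, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{kr} B. Knaster and M. Reichbach, Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies, Fund. Math. 40 (1953), 180--193.

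\bibitem{lip} D. S. Lipham, A characterization of Erd\H{o}s space factors, arXiv:2009.05874.

\bibitem{lsr} A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, Trans. Amer. Math. Soc. 304 (1987), 431--467.

\bibitem{martin} D. A. Martin, Borel determinacy, Ann. of Math. 102 (1975), 363--371.

\bibitem{steel} J. R. Steel, Analytic sets and Borel isomorphisms, Fund. Math. 108 (1980), 83--88.

\end{thebibliography}

\end{document}
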